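\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ot}{\otimes}
\newcommand{\ct}[1]{\mathbin{\Box_{#1}}}
\newcommand{\rc}[1]{\mathcal M^{#1}}
\newcommand{\lc}[1]{{}^{#1}\mathcal M}
\newcommand{\rmod}{R\textrm{-Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}
\title{Equivalences of Comodule Categories without Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Morita-Takeuchi theorem for arbitrary coalgebras over a
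commutative noetherian ring. Every linear equivalence of comodule
categories is a cotensor functor, the relation is left-right symmetric,
and the coalgebras equivalent to a given one are the coendomorphism
coalgebras of its quasi-finite, faithfully coflat comodules. The same
statement is proved for flat coalgebras over any commutative ring, so the
injector condition in Al-Takhman's theorem is superfluous. Finally we show
that the theorem fails for arbitrary coalgebras over arbitrary rings:
there are two coalgebras whose right comodule categories are linearly
equivalent while their left comodule categories are not.
\end{abstract}

\noindent\emph{Keywords}: non-flat coalgebra, cohom functor, coflat
comodule, pure monomorphism, Morita-Takeuchi context, firm module.

\section*{Introduction}

Equivalences between comodule categories over a field were described by
M.~Takeuchi \cite{Tak77}. K.~Al-Takhman \cite[Theorem 5.5]{AlT} extended
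the description to coalgebras $C$, $D$ that are \emph{flat} over a
commutative ring $R$. In that case the right comodule categories are
equivalent exactly when the left ones are, and exactly when $C$ is the
coendomorphism coalgebra of a $D$-comodule which is quasi-finite,
faithfully coflat and an \emph{injector}. The last condition means that
the cohom functor is exact.

The theory was later developed for corings by G\'omez-Torrecillas
\cite{Gom}, Brzezi\'nski and Wisbauer \cite{BW} and Zarouali-Darkaoui
\cite{Zar}. There, too, a hypothesis such as flatness, coseparability or
von Neumann regularity of the base is used to control the cotensor
product. Vercruysse \cite{Ver} works without flatness when one of the two
categories is a module category. For a non-flat coalgebra the kernel of a
colinear map need not be a subcomodule, and the comodule category need
not be abelian. Our aim is to find out what remains of the theorem in this
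generality.

In section \ref{scon} we show that a Morita-Takeuchi context whose two
maps are pure monomorphisms induces equivalences on both sides. In section
\ref{sqf} we attach a context to each quasi-finite comodule. The problem
is then to prove purity. Over a noetherian ring this is done in section
\ref{snoe}, with a monoidal functor that extracts the free part of a
module. Along the way we show that a coflat comodule over any coalgebra
over an artinian local ring is a direct summand of a direct sum of copies
of the coalgebra. Section \ref{sflat} treats flat coalgebras over any
ring.

The main result, Theorem \ref{main}, is in section \ref{smain}. It removes
the injector condition from Al-Takhman's theorem over every ring, and it
removes the flatness hypothesis over every noetherian ring. One would like
to remove flatness over every ring as well. In section \ref{sex} we prove
that this is impossible, because the left-right symmetry itself can fail.

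All rings are commutative and unital, except for rings of endomorphisms
and dual algebras, and $\ot$ means $\ot_R$. As in \cite{AlT}, \emph{all
functors and equivalences are $R$-linear}. Coalgebras are not assumed flat
unless we say so.

\section{Notations and Preliminaries}

\textbf{Comodules} : We write $\rc C$ and $\lc C$ for the categories of
right and left comodules over a coalgebra $(C,\Delta,\eps)$, $\Com_C$ for
their morphisms, and $\varrho$, $\lambda$ for right and left coactions.
Colimits of comodules are computed in $\rmod$, and bijective colinear maps
are isomorphisms. A sequence of comodules is called \emph{exact} if it is
exact in $\rmod$. The dual algebra $C^*=\Hom_R(C,R)$ acts on right
comodules by $a\cdot m=(1\ot a)\varrho(m)$. Statements about left
comodules follow from those about right comodules by passing to
co-opposite coalgebras.

\smallskip\noindent
\textbf{Stable Submodules} : An $R$-submodule $K$ of $M\in\rc C$ is
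\emph{stable} if $\varrho(K)$ lies in the image of $K\ot C\to M\ot C$.
Equivalently, $M/K$ is a quotient comodule of $M$. A stable submodule is a
subcomodule if it is pure or if $C$ is flat. If $C$ is flat, the kernel of
every colinear map is a subcomodule, and $\rc C$ is abelian with the above
notion of exactness.

\smallskip\noindent
\textbf{Purity} : A linear map $u$ is \emph{pure} if $1_W\ot u$ is
injective for every $R$-module $W$. Pushouts of pure maps are pure. A pure
map $V\to P$ is a direct limit of split monomorphisms $V\to P_i$.

\smallskip\noindent
\textbf{Functors} : If a functor $F$ between comodule or module categories
preserves direct sums and cokernels, a free presentation of $W$ shows that
the canonical map $W\ot F(M)\to F(W\ot M)$ is bijective. These maps are
natural and associative and are respected by natural transformations
(compare \cite[Section 4]{AlT}). We treat them as identifications. In
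particular $F(C)$ is a left $C$-comodule through $F(\Delta)$.

\smallskip\noindent
\textbf{Coflat Comodules} : For $M\in\rc C$ and $N\in\lc C$, the cotensor
product $M\ct CN$ is the kernel in $\rmod$ of
$\varrho\ot1-1\ot\lambda:M\ot N\to M\ot C\ot N$. It commutes with direct
sums and direct limits, and $M\ct C(C\ot W)\cong M\ot W$. We call $M$
\emph{coflat} if $M\ct C-$ preserves the exactness of sequences
$N_1\to N_2\to N_3$, and \emph{faithfully coflat} if it also reflects it.
For flat $C$ these are the usual notions \cite[Proposition 2.6]{AlT}. Over
a field, coflat comodules are the injective ones \cite{Tak277}.

\section{Pure Morita-Takeuchi Contexts}\label{scon}

Since the cotensor product is not associative in general \cite{GP}, we
write Takeuchi's axioms \cite{Tak77} with tensor products.

\begin{defn}
A \emph{context} $(C,D,X,Y,f,g)$ consists of coalgebras $C$, $D$, a
$C$-$D$-bicomodule $X$, a $D$-$C$-bicomodule $Y$, and bicolinear maps
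$f:C\to X\ot Y$ and $g:D\to Y\ot X$ with images in $X\ct DY$ and
$Y\ct CX$, such that
\begin{equation}\label{ax}
(f\ot1)\lambda_X=(1\ot g)\varrho_X,\qquad
(g\ot1)\lambda_Y=(1\ot f)\varrho_Y .
\end{equation}
The context is \emph{pure} if $f$ and $g$ are pure.
\end{defn}

The definition is symmetric in $C$ and $D$, and in left and right.

\begin{prop}\label{pure}
For a pure context over any ring the following hold.
\begin{enumerate}[(1)]
\item The functors $-\ct CX$, $-\ct DY$, $X\ct D-$ and $Y\ct C-$ preserve
direct sums and cokernels.
\item The maps $f:C\to X\ct DY$ and $g:D\to Y\ct CX$ are bijective.
\item The first two functors are inverse equivalences between $\rc C$ and
$\rc D$. The last two are inverse equivalences between $\lc D$ and
$\lc C$.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry one case of each assertion is enough.

(1) Pushing $g$ out along $\eps$ gives a pure map $\iota:R\to P$ and a map
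$\beta:Y\ot X\to P$ with $\beta g=\iota\eps$. The map
\[
r=(1\ot\beta)(f\ot1):C\ot X\to X\ot P
\]
is left $C$-colinear, and $r\lambda_X=1\ot\iota$ by \eqref{ax}. Let
$M_\bullet$ be a complex in $\rc C$. As $\iota$ is a direct limit of split
monomorphisms, $M_\bullet\ct CX\to M_\bullet\ct C(X\ot P)$ is injective on
homology. It factors through $M_\bullet\ct C(C\ot X)\cong M_\bullet\ot X$.
So $M_\bullet\ct CX$ is exact wherever $M_\bullet\ot X$ is, and (1)
follows.

(2) In the same way choose a pure $\iota':R\to P'$ and
$\alpha:X\ot Y\to P'$ with $\alpha f=\iota'\eps$. For $t\in X\ct DY$ put
$c=(1\ot\alpha)(\lambda_X\ot1)t\in C\ot P'$. By \eqref{ax},
\begin{align*}
(f\ot1)c&=(1\ot1\ot\alpha)(1\ot g\ot1)(\varrho_X\ot1)t\\
&=(1\ot1\ot\alpha)(1\ot g\ot1)(1\ot\lambda_Y)t\\
&=(1\ot1\ot\alpha f)(1\ot\varrho_Y)t=t\ot\iota'(1).
\end{align*}
Thus the class of $t$ vanishes in $(\operatorname{Coker}f)\ot P'$. Since
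$\iota'$ is pure, $t\in f(C)$.

(3) By (1), $(M\ct CX)\ot W=M\ct C(X\ot W)$ inside $M\ot X\ot W$ for all
$W$. So $M\ct CX$ is a pure $D$-subcomodule of $M\ot X$. This and the
corresponding fact for $X\ct D-$ identify both $(M\ct CX)\ct DY$ and
$M\ct C(X\ct DY)$ with the submodule of $M\ot X\ot Y$ on which the two
cotensor equations hold. Hence $(M\ct CX)\ct DY\cong M\ct CC\cong M$,
naturally in $M\in\rc C$.
\end{proof}

\section{The context of a quasi-finite comodule}\label{sqf}

A comodule $X\in\rc D$ is \emph{quasi-finite} if $-\ot X:\rmod\to\rc D$
has a left adjoint $h=h_D(X,-)$, the cohom functor. Let
$\eta_M:M\to h(M)\ot X$ be the unit. The module $e_D(X)=h(X)$ is the
\emph{coendomorphism coalgebra}, with comultiplication $h(\eta_X)$. The
next construction goes back to \cite{Tak77}.

\begin{lem}\label{ctx}
Let $X\in\rc D$ be quasi-finite. There is a context
$(e_D(X),D,X,Y,f,g)$ with $Y=h(D)$, $\lambda_X=\eta_X$, $f=h(\varrho_X)$
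and $g=\eta_D$.
\end{lem}

\begin{proof}
Put $X_1=X$, $X_2=D$, and let $h_i$ be left adjoint to $-\ot X_i$, with
unit $\eta^i$. Thus $h_2$ is the forgetful functor and $\eta^2=\varrho$.
Put $E_{ij}=h_j(X_i)$ and
$\Delta^k_{ij}=h_j(\eta^k_{X_i}):E_{ij}\to E_{ik}\ot E_{kj}$. Naturality
of $\eta^l$ gives
$(\Delta^k_{il}\ot1)\eta^l_{X_i}=(1\ot\eta^l_{X_k})\eta^k_{X_i}$. Applying
$h_j$ we obtain
\[
(\Delta^k_{il}\ot1)\Delta^l_{ij}=(1\ot\Delta^l_{kj})\Delta^k_{ij}.
\]
The counits of the adjunctions at $R$ are maps $E_{ii}\to R$, and they
satisfy the counit laws by the triangle identities. These laws and the
sixteen displayed equations are the axioms of a context on
$E_{11},E_{22},E_{12},E_{21}$.
\end{proof}

\begin{lem}\label{nostable}
In this context the following hold for every $R$-module $W$.
\begin{enumerate}[(1)]
\item If $h$ reflects isomorphisms, then $1_W\ot g$ kills no nonzero
stable submodule of the right comodule $W\ot D$.
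\item If $X_D$ is faithfully coflat and $f$ is pure, then $g\ot1_W$ kills
no nonzero stable submodule of the left comodule $D\ot W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi$ be the quotient map by a stable submodule that is killed.

(1) The map $1\ot g=\eta_{W\ot D}$ factors through $\pi$, and
$h(\eta_{W\ot D})$ is a split monomorphism. So the surjection $h(\pi)$ is
bijective, and therefore $\pi$ is bijective.

(2) The map $X\ct D(g\ot1)$, followed by the inclusion into
$X\ot Y\ot X\ot W$, is $((f\ot1)\lambda_X)\ot1_W$ by \eqref{ax}. This is
injective. Hence $X\ct D\pi$ is injective, and so is $\pi$.
\end{proof}

\section{Coalgebras over Noetherian Rings}\label{snoe}

\subsection*{The free part of a module}

Let $(R,\fm,k)$ be a complete noetherian local ring and $Q$ the injective
hull of $k$. By Matlis' theorem \cite{Mat}, $\Hom_R(Q,Q)=R$. So
$V^*=\Hom_R(V\ot Q,Q)$ for every $R$-module $V$, and linear forms extend
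along pure maps. Define
\[
\Phi V=\operatorname{Im}(V\ot k\to V\ot Q),
\]
and write $[v]$ for the class of $v\in V$ in this vector space.

\begin{lem}\label{phi}
\begin{enumerate}[(1)]
\item Each $\xi\in V^*$ induces the form $[v]\mapsto\xi(v)+\fm$ on
$\Phi V$, and every $k$-linear form on $\Phi V$ arises in this way.
\item The rule $[v]\ot[w]\mapsto[v\ot w]$ defines an isomorphism
$\Phi V\ot_k\Phi W\cong\Phi(V\ot W)$.
\end{enumerate}
\end{lem}

\begin{proof}
The form in (1) is the restriction of $\xi\ot1:V\ot Q\to Q$, and every
form extends because $Q$ is injective. The map in (2) is well defined, by
functoriality of $\Phi$ applied to $-\ot w$ and $v\ot-$. It is clearly
surjective. It is injective because, by (1), every product of a form on
$\Phi V$ and a form on $\Phi W$ factors through it.
\end{proof}

Consequently $\Phi$ sends any $R$-coalgebra $D$ to a $k$-coalgebra, and
$D$-comodules to $\Phi D$-comodules. We shall also use that
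\begin{equation}\label{unit}
\text{a form }a\in D^*\text{ with }(\eps-a)(D)\subseteq\fm
\text{ is invertible in }D^* .
\end{equation}
Indeed $(\eps-a)^n$ has values in $\fm^n$, so the geometric series
converges at each element of $D$.

\begin{prop}\label{crit}
Let $R$ be noetherian, $D$ a coalgebra and $u:D\to N$ a morphism in
$\rc D$ that is not pure. Then there is a maximal ideal $\fm$ such that,
with $Q$ the injective hull of $R/\fm$, the map $1_Q\ot u$ kills a nonzero
stable submodule of $Q\ot D$.
\end{prop}

\begin{proof}
The completions of $R$ at the maximal ideals form a faithfully flat
family, so $u$ remains non-pure over one of them. This base change does
not alter $Q\ot D$, so we may assume that $R$ is complete and local.

Suppose that $\Phi u$ is injective. By lemma \ref{phi} there is
$\beta\in N^*$ with $\beta u\equiv\eps$ modulo $\fm$. Then
$(\beta\ot1)\varrho_Nu=(\beta u\ot1)\Delta$ is bijective by \eqref{unit}.
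So $u$ splits, a contradiction.

Hence $K=\operatorname{Ker}\Phi u$ is a nonzero right subcomodule of
$\Phi D$. View it inside $Q\ot D$. The coaction of $Q\ot D$ maps $K$ into
$K\ot_k\Phi D\subseteq\Phi(D\ot D)$, which is the image of $K\ot D$ in
$Q\ot D\ot D$. So $K$ is stable.
\end{proof}

\subsection*{Exactness of the cotensor functors}

\begin{prop}\label{exact}
In a pure context over a noetherian ring, $X$ and $Y$ are faithfully
coflat on both sides.
\end{prop}

\begin{proof}
We show that $X_D$ is coflat. By symmetry all four functors in proposition
\ref{pure} then preserve exactness, and being inverse in pairs they also
reflect it. Cotensor products commute with flat base change, so we may
assume that $R$ is complete and local.

Since $f$ is pure there is $\alpha\in(X\ot Y)^*$ with $\alpha f=\eps$.
Choose $x_i\in X$, $i\in\Lambda$, whose classes are a basis of $\Phi X$,
and $\xi_i\in X^*$ inducing the coordinate forms. Let
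$\xi=(\xi_i):X\to P=R^\Lambda$. The module $P$ is flat and contains
$R^{(\Lambda)}=\bigoplus Re_i$ as a pure submodule. So there is
$\gamma\in(P\ot Y)^*$ with $\gamma(e_i\ot y)=\alpha(x_i\ot y)$.

Put $\alpha'=\gamma(\xi\ot1)$. As $\xi(x_i)-e_i\in\fm^\Lambda=\fm P$, the
forms $\alpha'$ and $\alpha$ induce the same form on $\Phi X\ot_k\Phi Y$.
By \eqref{unit}, $\alpha'f$ is invertible in $C^*$. By \eqref{ax} the
composite of the $D$-colinear maps
\[
X\xrightarrow{(\xi\ot1)\varrho_X}P\ot D
\xrightarrow{(\gamma\ot1)(1\ot g)}X
\]
is the automorphism $(\alpha'f\ot1)\lambda_X$. Thus $X\ct D-$ is a direct
summand of the exact functor $P\ot-$.
\end{proof}

\subsection*{Coflat comodules}

\begin{prop}\label{art}
Let $R$ be an artinian local ring and $D$ a coalgebra. Every coflat
$X\in\rc D$ is a direct summand of some $D^{(\Lambda)}$.
\end{prop}

\begin{proof}
Here $Q$ is finitely generated, and every $R$-module embeds in a direct
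sum of copies of $Q$, which is injective.

\emph{Step 1. If $Z\in\rc D$ is coflat, every nonzero $D^*$-submodule of
$Z\ot Q$ meets $\Phi Z$ nontrivially.}
Choose $\pi:D\ot Q\to Q^{(\Omega)}$ with kernel $\Phi D$. Its components
correspond to elements $a_\omega$ of the nilpotent ideal
$\mathfrak j=\Hom_R(D,\fm)$ of $D^*$. The sequence of left comodules
\[
D\ot k\longrightarrow D\ot Q\xrightarrow{(1\ot\pi)(\Delta\ot1)}
D\ot Q^{(\Omega)}
\]
is a complex. It is exact, because the second map followed by $\eps\ot1$
is $\pi$. Applying $Z\ct D-$ shows that $\Phi Z$ is the common kernel of
the $a_\omega$ on $Z\ot Q$. Every nonzero $D^*$-submodule contains a
nonzero element killed by $\mathfrak j$, and the claim follows.

\emph{Step 2. Lifting an injective hull.}
For $M\in\rc D$ the restriction map
\[
\Com_D(M,D^{(\Lambda)})\cong\Hom_R(M\ot Q,Q^{(\Lambda)})\longrightarrow
\Hom_k(\Phi M,k^{(\Lambda)})
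\]
is surjective, and its target is $\Com_{\Phi D}(\Phi M,\Phi
D^{(\Lambda)})$. The morphisms in its kernel have values in
$\fm D^{(\Lambda)}$. For $M=D^{(\Lambda)}$ the kernel is therefore a
nilpotent ideal, so idempotents lift. An injective hull of $\Phi X$ in
$\rc{\Phi D}$ is a summand of some $\Phi D^{(\Lambda)}$. Hence there are a
summand $X'$ of $D^{(\Lambda)}$ and a colinear map $u:X\to X'$ such that
$\Phi u$ is an injective hull. Put $X''=\operatorname{Coker}u$.

\emph{Step 3. $X''$ is coflat, and for each $N\in\lc D$ the sequence
\begin{equation}\label{ses}
0\to X\ct DN\to X'\ct DN\to X''\ct DN\to0
\end{equation}
is exact.}
By step 1, $u\ot1_Q$ is injective. An embedding $N\to Q^{(\Omega)}$ gives
an injective colinear map $N\to D\ot Q^{(\Omega)}$. Since $X$ is coflat,
the composite $X\ct DN\to X\ot Q^{(\Omega)}\to X'\ot Q^{(\Omega)}$ is
injective, and so is $u\ct DN$. Let $T(N)$ be its cokernel.

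An exact sequence $N_1\to N_2\to N_3$ can be prolonged by the cokernel of
its last map. As $X$ and $X'$ are coflat, the homology sequence then shows
that $T(N_1)\to T(N_2)\to T(N_3)$ is exact. The natural map
$T(N)\to X''\ct DN$ is bijective for $N=D\ot W$. Both functors preserve
the exactness of
\[
0\to N\xrightarrow{\ \lambda\ }D\ot N
\xrightarrow{\Delta\ot1-1\ot\lambda}D\ot D\ot N,
\]
the second by definition. Hence $T\cong X''\ct D-$.

\emph{Step 4. $X''=0$.}
Let $K$ be a simple left subcomodule of $\Phi D$. As in proposition
\ref{crit}, it is a stable submodule of the left comodule $D\ot Q$. For
$Z\in\rc D$ let $Z_K$ be the kernel of
\[
Z\ot Q\cong Z\ct D(D\ot Q)\longrightarrow Z\ct D\bigl((D\ot Q)/K\bigr).
\]
It consists of the $t$ for which $(\varrho\ot1)t$ lies in the image of
$Z\ot K$, that is, in $\Phi Z\ot_kK$. Applying $\eps$ shows that such $t$
lie in $\Phi Z$. Therefore
\[
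Z_K\cong\Phi Z\ct{\Phi D}K\cong\Com_{\Phi D}(K^\vee,\Phi Z),
\]
where $K^\vee$ is the $k$-dual of the finite-dimensional comodule $K$.
Since $X\ct D-$ preserves surjections, \eqref{ses} and the snake lemma
give an exact sequence $0\to X_K\to X'_K\to X''_K\to0$. Its first map is
bijective because $\Phi u$ is essential. Every simple right
$\Phi D$-comodule has the form $K^\vee$, so $\Phi X''$ has zero socle and
is zero. By step 1, $X''\ot Q=0$. As $Q$ maps onto $k$ and $\fm$ is
nilpotent, $X''=0$. Now \eqref{ses} for $N=D$ shows that $u$ is bijective.
\end{proof}

\begin{cor}\label{fnoe}
Let $R$ be noetherian and let $X\in\rc D$ be quasi-finite and coflat. Then
the map $f$ of lemma \ref{ctx} is pure.
\end{cor}

\begin{proof}
Let $\fm$ be a maximal ideal and $S=R/\fm^n$. The comodules over the
$S$-coalgebra $S\ot D$ are the $D$-comodules killed by $\fm^n$, so
$S\ot X$ is coflat over $S\ot D$. By proposition \ref{art} it is a summand
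of a sum of copies of $S\ot D$. Its coaction $1_S\ot\varrho_X$ is
therefore a split monomorphism in $\rc D$. Applying $h$, we see that
$1_S\ot f$ splits. The injective hull $Q$ of $R/\fm$ is a union of modules
over the rings $R/\fm^n$, so $1_Q\ot f$ is injective. Now apply
proposition \ref{crit} to $f$ and the coalgebra $e_D(X)$.
\end{proof}

\section{Flat Coalgebras}\label{sflat}

In this section $R$ is arbitrary and $D$ is flat. The following lemma
replaces the finiteness theorem for comodules over a field.

\begin{lem}\label{ext}
Every element $b$ of a $D$-$D$-bicomodule $B$ lies in the image of a
bicolinear map $N\ot M\to B$ with $N\in\lc D$ and $M\in\rc D$.
\end{lem}

\begin{proof}
A \emph{left chain} of length $n$ consists of finitely presented modules
$N_0,\dots,N_n$ and maps $\lambda_i:N_i\to D\ot N_{i+1}$ for $i<n$ such
that, with $j_i=(\eps\ot1)\lambda_i$,
\begin{equation}\label{chain}
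(\Delta\ot j_i)\lambda_{i-1}=(1\ot\lambda_i)\lambda_{i-1}\qquad(0<i<n).
\end{equation}
This implies $(1\ot j_i)\lambda_{i-1}=\lambda_ij_{i-1}$, so the direct
limit of an infinite chain along the $j_i$ is a left comodule. A
\emph{map} from the chain to $L\in\lc D$ is a linear map $u:N_n\to L$ with
$\lambda_Luj_{n-1}=(1\ot u)\lambda_{n-1}$; for $n=0$ there is no
condition.

Such a map extends to a chain of length $n+1$. Indeed, write $L$ as a
direct limit of finitely presented modules, and lift $\lambda_Lu$ to
$\lambda_n:N_n\to D\ot N_{n+1}$ with $N_{n+1}$ one of them. Equation
\eqref{chain} for $i=n$ holds after mapping to $D\ot D\ot L$, so it holds
once $N_{n+1}$ is far enough in the system. The canonical map
$u':N_{n+1}\to L$ is then a map from the longer chain, and $u'j_n=u$.

Right chains are defined symmetrically. For a right chain
$M_0,\dots,M_m$, let $L(B)$ be the module of its maps to $B$. It is the
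kernel of a map $\Hom_R(M_m,B)\to\Hom_R(M_{m-1},B\ot D)$, where
$M_{-1}=0$. As $D$ is flat and the $M_i$ are finitely presented,
$L(D\ot B)=D\ot L(B)$. So $\lambda_B$ makes $L(B)$ a left comodule. The
maps from a left chain to $L(B)$ are the linear maps $N_n\ot M_m\to B$
that satisfy the left condition in the first variable and the right
condition in the second. This description is symmetric.

Start with $N_0=M_0=R$ and $1\ot1\mapsto b$, lengthen the two chains
alternately, and pass to the limit.
\end{proof}

\begin{prop}\label{fflat}
Let $D$ be flat and let $X\in\rc D$ be quasi-finite and coflat. Then the
map $f$ of lemma \ref{ctx} is pure.
\end{prop}

\begin{proof}
For a bicomodule $B$, applying $h$ to the inclusion
$X\ct DB\to X\ot B$ gives a natural map
\[
\theta_B:h(X\ct DB)\to X\ct Dh(B).
\]
Both sides preserve direct sums and cokernels in $B$, because $X$ is
coflat. For $B=N\ot M$ both are canonically $(X\ct DN)\ot h(M)$, and
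$\theta_B$ is bijective. Kernels of bicolinear maps are bicomodules, so by
lemma \ref{ext} every $B$ has a presentation by direct sums of bicomodules
$N\ot M$. Hence $\theta_B$ is always bijective. For $B=D$ this says that
$f$ maps $e_D(X)$ isomorphically onto $X\ct DY$. Finally
$(X\ct DY)\ot W=X\ct D(Y\ot W)\subseteq X\ot Y\ot W$ for every $W$.
\end{proof}

\section{Equivalences of Comodule Categories}\label{smain}

We can now prove the main result. For a quasi-finite left comodule, the
coendomorphism coalgebra is understood to coact on the right.

\begin{thm}\label{main}
Let $C$ and $D$ be $R$-coalgebras. Assume that $R$ is noetherian, or that
$C$ and $D$ are flat. Then the following conditions are equivalent.
\begin{enumerate}[(1)]
\item $\rc C$ is equivalent to $\rc D$.
\item $\lc C$ is equivalent to $\lc D$.
\item There is a pure context $(C,D,X,Y,f,g)$.
\item $C\cong e_D(X)$ for a quasi-finite, faithfully coflat right
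$D$-comodule $X$.
\item $D\cong e_C(X)$ for a quasi-finite, faithfully coflat left
$C$-comodule $X$.
\end{enumerate}
Moreover, every equivalence $F:\rc C\to\rc D$ is isomorphic to $-\ct CX$,
with inverse $-\ct DY$, for a pure context with $X=F(C)$. Both functors
preserve exact sequences.
\end{thm}

\begin{proof}
Under either hypothesis, a colinear map $u$ with domain $C$ or $D$ is pure
as soon as no $1_W\ot u$ kills a nonzero stable submodule. For noetherian
$R$ this is proposition \ref{crit}. In the flat case the whole kernel of
$1_W\ot u$ is stable. The same criterion holds for left comodules.

(1)$\Rightarrow$(3). Let $F$ be an equivalence with inverse $G$, and put
$X=F(C)$. Since $-\ot X\cong F(-\ot C)$, the comodule $X$ is quasi-finite,
$h$ is $G$ followed by the forgetful functor, and
$\eta_{F(M)}=F(\varrho_M)$. Hence $e_D(X)=GF(C)\cong C$ as coalgebras, and
lemma \ref{ctx} gives a context with $Y=G(D)$. The functor $h$ reflects
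isomorphisms, so $g$ is pure by lemma \ref{nostable}(1) and the criterion.
The map $f=G(\varrho_X)$ is the unit at $C\cong G(X)$ of the adjunction
obtained by exchanging $F$ and $G$, so it is pure as well.

In $\rc C$ the map $\varrho_M$ is the kernel of
$\varrho_M\ot1-1\ot\Delta$. So $F(M)$ is the kernel in $\rc D$ of
$\varrho_M\ot1-1\ot\lambda_X$. The pure subcomodule $M\ct CX$ of $M\ot X$
is also such a kernel. Thus $F\cong-\ct CX$.

(3)$\Rightarrow$(1) is proposition \ref{pure}.

(3)$\Rightarrow$(4). The equivalence $-\ct CX$ sends $C$ to $X$. As above,
$X_D$ is quasi-finite and $e_D(X)\cong C$. The four cotensor functors
preserve and reflect exactness: by proposition \ref{exact} if $R$ is
noetherian, and because they are equivalences of abelian categories if $C$
and $D$ are flat.

(4)$\Rightarrow$(3). Take the context of lemma \ref{ctx}. The map $f$ is
pure by corollary \ref{fnoe} or proposition \ref{fflat}. Then $g$ is pure
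by lemma \ref{nostable}(2) and the criterion.

Since (3) is symmetric, it is also equivalent to (2) and to (5).
\end{proof}

In particular the cohom functor in (4) is the exact functor $-\ct DY$, so
the injector condition of \cite{AlT} is a consequence of the other
conditions.

\begin{cor}
Under the hypothesis of theorem \ref{main}, the following conditions on a
$C$-$D$-bicomodule $X$ are equivalent.
\begin{enumerate}[(1)]
\item $X\cong F(C)$ for an equivalence $F:\rc C\to\rc D$.
\item $X\cong F'(D)$ for an equivalence $F':\lc D\to\lc C$.
\item $X_D$ is quasi-finite and faithfully coflat, and the coalgebra map
$e_D(X)\to C$ adjoint to $\lambda_X$ is bijective.
\item ${}_CX$ is quasi-finite and faithfully coflat, and the coalgebra map
$e_C(X)\to D$ adjoint to $\varrho_X$ is bijective.
\end{enumerate}
\end{cor}

\begin{proof}
By the preceding proof, each condition says that $X$ occurs in a pure
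context $(C,D,X,Y,f,g)$.
\end{proof}

\begin{cor}
Let $R$ be noetherian and $\rc C$ equivalent to $\rc D$. If $D$ is flat,
then so is $C$.
\end{cor}

\begin{proof}
The functors $X\ot-\cong X\ct D(D\ot-)$ and $-\ot Y\cong(-\ot D)\ct DY$
are exact. So $C$ is a pure submodule of the flat module $X\ot Y$.
\end{proof}

\section{Coalgebras over Non-noetherian Rings}\label{sex}

We show that the hypothesis of theorem \ref{main} cannot be omitted.

\begin{thm}\label{counter}
Let $k$ be a finite or countable field. There are a countable local
$k$-algebra $R$ and $R$-coalgebras $C$, $D$ such that $\rc C$ and $\rc D$
are $R$-linearly equivalent, but $\lc C$ and $\lc D$ are not.
\end{thm}

After constructing $C$ and $D$, we prove the two assertions in
propositions \ref{right} and \ref{left}.

\subsection*{A coalgebra of intervals}

An \emph{interval} is a set $[s,t)$ with rational $0\le s<t\le1$; as a
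subscript it is written $st$. Let $[I<I']$ be $1$ if the interval $I$ lies
entirely to the left of $I'$, and $0$ otherwise. Let $R$ have a $k$-basis
$x_U$, indexed by the finite unions $U$ of intervals, with
$x_\emptyset=1$ and
\[
x_Ux_V=x_{U\cup V}\ \text{ if }U\cap V=\emptyset,\qquad
x_Ux_V=0\ \text{ otherwise}.
\]
This is a countable commutative local ring. Let $H$ be the $R$-module with
one generator $d_I$ for each interval, and relations
$d_I=x_{I\setminus I'}d_{I'}$ for $I'\subseteq I$. Put
\[
\Delta(d_{su})=d_{st}\ot d_{tu}\quad(s<t<u),\qquad\eps(d_I)=x_I .
\]
For $t<t'<u$ we have
$d_{st}\ot d_{tu}=x_{tt'}\,d_{st}\ot d_{t'u}=d_{st'}\ot d_{t'u}$, so the
choice of $t$ does not matter. It follows that $\Delta$ respects the
relations and that $H$ is a coalgebra.

There is a form $b$ on $H\ot H$ with
\[
b(d_I\ot d_{I'})=[I<I']\,x_Ix_{I'},\qquad b\Delta=\eps .
\]
It is well defined because shrinking $I$ or $I'$ can change $[I<I']$ only
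if $I$ meets $I'$, and then $x_Ix_{I'}=0$.

Let $A$ be the commutative $R$-algebra of all $a\in H^*$ with
$(a\ot1)\Delta=(1\ot a)\Delta$. It acts faithfully on $H$. It acts on each
right $H$-comodule, and the coaction is $A$-linear for the action on
either tensor factor. The forms $\varphi_I=b(-\ot d_I)$ and
$\psi_I=b(d_I\ot-)$ belong to $A$: applying them to either factor of
$\Delta(d_{I'})$ gives
\begin{equation}\label{act}
\varphi_I\cdot d_{I'}=[I'<I]\,x_Id_{I'},\qquad
\psi_I\cdot d_{I'}=[I<I']\,x_Id_{I'} .
\end{equation}
Here we use that $x_Id_{I'}=0$ if $I$ meets $I'$, as one sees by shrinking
$I'$.

Let $P_n=[1-2^{-n},1-2^{-n-1})$ for $n\ge0$. For $i=0,1$ define ideals of
$A$ by
\begin{align*}
\fa_i&=\bigl(\varphi_I: I\subseteq P_n,\ n\equiv i \bmod 2\bigr),\\
\fb_i&=\bigl(x_{u1}\psi_{st}: s<t,\ [t,u)=P_n,\ n\not\equiv i\bmod2\bigr),
\end{align*}
and put $\fa=\fa_0+\fa_1$.

\begin{lem}\label{ideals}
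\begin{enumerate}[(1)]
\item $\fa_i^2=\fa_i$ and $\fa_i\fb_i=0$.
\item $d_{s1}\in\fb_0H\cap\fb_1H$ for all $s<1$.
\item $K=\fa K$ for every stable submodule $K$ of a right $H$-comodule.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{act}, $\varphi_{su}=\varphi_{st}\varphi_{tu}$. So $\fa_i$ is
idempotent, and $\fa$ contains every $\varphi_I$. Take generators
$\varphi_I$ of $\fa_i$ and $x_{u1}\psi_{st}$ of $\fb_i$. If
$\varphi_I\psi_{st}\ne0$, then $I\subseteq[t,1)$. As $I$ misses $[t,u)$,
we get $I\subseteq[u,1)$ and $x_{u1}\varphi_I=0$.

(2) We have $d_{s1}=x_{u1}\psi_{st}\cdot d_{tu}$ whenever $s<t<u<1$. Take
$[t,u)=P_n$ with $n$ large and of either parity.

(3) Stable submodules are $A$-submodules. If $m\in K$, write
$\varrho(m)=\sum m_j\ot d_{I_j}$ with $m_j\in K$. Then
\[
m=(1\ot b\Delta)\varrho(m)=(1\ot b)(\varrho\ot1)\varrho(m)
=\textstyle\sum\varphi_{I_j}\cdot m_j.\qedhere
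\]
\end{proof}

\subsection*{The coalgebras $C$ and $D$}

Let $\Lambda$ be a set with $|\Lambda|>2^{\aleph_0}$. Let $\Gamma$ be the
$k$-coalgebra whose basis consists of two grouplike elements
$\gamma_1,\gamma_2$ and elements $v_\ell$, $\ell\in\Lambda$, with
\[
\Delta(v_\ell)=\gamma_1\ot v_\ell+v_\ell\ot\gamma_2,\qquad\eps(v_\ell)=0 .
\]
Fix one of the $v_\ell$, call it $v$, and put $v'=v+\gamma_1-\gamma_2$.
The element $v'$ satisfies the same two formulas. Let $E=H\ot_k\Gamma$,
and omit this tensor sign in its elements. The submodules $\fb_iHv$ and
$\fb_iHv'$ are coideals, since $\Delta_H$ is $A$-linear in either factor.
Define
\[
C=E/(\fb_0Hv+\fb_1Hv'),\qquad D=E/(\fb_0Hv+\fb_1Hv).
\]
We also need $E_0=E/\fb_0Hv$, $E_1=E/\fb_1Hv$ and $E_1'=E/\fb_1Hv'$.

Each of these six coalgebras maps to $H$ by $1\ot\eps$. So $A$ acts on
their right comodules, the coactions are again $A$-linear in either
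factor, and lemma \ref{ideals}(3) applies to them.

\subsection*{Right comodules}

We use firm modules in the sense of Quillen. Let $\fc$ be an idempotent
ideal of $A$ and $T_\fc=\fc\ot_A\fc\ot_A-$. A \emph{$\fc$-isomorphism} is
an $A$-linear map whose kernel and cokernel are killed by $\fc$. A module
$V$ is \emph{$\fc$-firm} if the multiplication $T_\fc V\to V$ is
bijective. The following standard facts need no flatness of $\fc$ (see
\cite[Sections 2.1, 2.2]{GR} and \cite[Section 1.1]{BV}):
\begin{itemize}
\item $T_\fc V\to V$ is a $\fc$-isomorphism, and $T_\fc V$ is $\fc$-firm;
\item $T_\fc$ makes $\fc$-isomorphisms bijective, and so does
$\Hom_A(V,-)$ if $V$ is $\fc$-firm.
\end{itemize}
The functor $T_\fc$ acts on the right comodules over each of our six
coalgebras. Write $T_i=T_{\fa_i}$.

\begin{lem}\label{lift}
Let $\pi:B'\to B$ be a canonical projection between two of the six
coalgebras, with kernel killed by the idempotent ideal $\fc$. Then $\pi$
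induces an isomorphism between the categories of $\fc$-firm right
comodules over $B'$ and over $B$.
\end{lem}

\begin{proof}
Let $M\in\rc B$ be $\fc$-firm. For the action of $A$ on the last factor,
$1\ot\pi:M\ot B'\to M\ot B$ is a $\fc$-isomorphism. So $\varrho$ has a
unique $A$-linear lift $\varrho':M\to M\ot B'$, and this lift is counital.
By uniqueness it is natural in $M$. In particular it is $A$-linear in the
first factor too.

The map $\delta=(\varrho'\ot1)\varrho'-(1\ot\Delta)\varrho'$ takes values
in the kernel of $1\ot\pi\ot\pi$. For $a,a'\in\fc$ this kernel is killed
by the operator $1\ot a\ot a'$, so
$\delta(aa'm)=(1\ot a\ot a')\delta(m)=0$. Since $M=\fc^2M$, we get
$\delta=0$. Finally, any coaction lifting $\varrho$ is $A$-linear and so
equals $\varrho'$.
\end{proof}

\begin{lem}\label{glue}
For $B=C$ or $D$, the category $\rc B$ is equivalent to the category of
triples $(M_0,M_1,\tau)$, where $M_i\in\rc B$ is $\fa_i$-firm and
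$\tau:T_1M_0\to T_0M_1$ is an isomorphism in $\rc B$.
\end{lem}

\begin{proof}
Send $M$ to $(T_0M,T_1M)$ with the canonical isomorphism
$T_1T_0M\cong T_0T_1M$. Send a triple to the pushout $P$ of
\[
M_0\longleftarrow T_1M_0\xrightarrow{\ \tau\ }T_0M_1\longrightarrow M_1 .
\]
The map $M_i\to P$ is a pushout of an $\fa_i$-isomorphism, hence is one.
So $T_iP\cong M_i$. Under these isomorphisms $\tau$ becomes the canonical
isomorphism, since that is the only $A$-linear map
$T_1T_0P\to T_0T_1P$ over $P$.

If the triple comes from $M$, then the natural map $P\to M$ is an
$\fa_i$-isomorphism for both $i$. Its cokernel is a comodule killed by
$\fa$, so it vanishes by lemma \ref{ideals}(3). The kernel is then stable,
and it vanishes for the same reason.
\end{proof}

\begin{prop}\label{right}
The categories $\rc C$ and $\rc D$ are equivalent.
\end{prop}

\begin{proof}
By lemma \ref{ideals}(1), $\fa_0$ kills the kernels of $E_1\to D$,
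$E_1'\to C$ and $E\to E_0$. Likewise $\fa_1$ kills the kernels of
$E_0\to D$, $E_0\to C$, $E\to E_1$ and $E\to E_1'$. By lemmas \ref{lift}
and \ref{glue}, $\rc D$ is equivalent to the category of triples
$(M_0,M_1,\tau)$ in which $M_0$ is an $\fa_0$-firm $E_1$-comodule, $M_1$
is an $\fa_1$-firm $E_0$-comodule, and $\tau:T_1M_0\to T_0M_1$ is an
isomorphism for the uniquely lifted $E$-coactions. The category $\rc C$
has the same description with $E_1'$ in place of $E_1$.

Let $\sigma$ be the automorphism of $E$ that sends $v$ to $v'$ and fixes
$H$ and the other basis elements of $\Gamma$. It commutes with the
projection to $H$ and induces $E_1\cong E_1'$. It is also inner. Indeed,
let $v^*$ be the coordinate form of $v$, and put
$w=\eps_H\ot(\eps_\Gamma+v^*)\in E^*$. Then
$w^{-1}=\eps_H\ot(\eps_\Gamma-v^*)$ and
\[
\sigma=(w^{-1}\ot1\ot w)(\Delta\ot1)\Delta .
\]
Write $M^\sigma$ for $M$ with the coaction $(1\ot\sigma)\varrho$. The last
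formula says that the action of $w$ is a natural isomorphism
$M^\sigma\to M$ on $\rc E$. Hence
$(M_0,M_1,\tau)\mapsto(M_0^\sigma,M_1,\tau w)$ is an $R$-linear
isomorphism between the two categories of triples.
\end{proof}

\subsection*{Left comodules}

Let $\fn=(x_{u1}:u<1)\subseteq R$ and $\bar H=H/\fn H$. Since
$\fb_iH\subseteq\fn H$, we have
\[
C/\fn C=D/\fn D=\bar H\ot_k\Gamma .
\]
So the objects killed by $\fn$ form the same full subcategory
$\mathcal K$ of $\lc C$ and of $\lc D$. An object $L$ of $\mathcal K$ is a
pair $(L_1,L_2)$ of left $\bar H$-comodules, belonging to $\gamma_1$ and
$\gamma_2$, with colinear maps $\theta_\ell:L_1\to L_2$,
$\ell\in\Lambda$, such that each element of $L_1$ is killed by all but
finitely many $\theta_\ell$.

\begin{lem}\label{rigid}
Every autoequivalence of $\mathcal K$ preserves each of the conditions
$L_1=0$ and $L_2=0$.
\end{lem}

\begin{proof}
Call $L$ \emph{small} if $|L|\le2^{\aleph_0}$. As $R$ is countable, every
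element of $L$ lies in a countable pure subcomodule: alternately enlarge
to a countable pure submodule, and adjoin the elements needed to write the
coactions. So $L$ is small if and only if every epimorphism from a direct
sum onto $L$ remains an epimorphism on at most $2^{\aleph_0}$ summands.
Thus smallness is a categorical property.

Call $L$ \emph{hidden} if there is a monomorphism $m:L\to L'$ such that
$pm=0$ for every morphism $p$ from $L'$ to a small object. We claim that
$L$ is hidden if and only if $L_1=0$.

If $L_1=0$, take $L'=(L_2^{(\Lambda)},L_2)$ with $\theta_\ell$ the
projections. On a small object some $\theta_\ell$ vanishes, because
$|\Lambda|>2^{\aleph_0}$. So every $p$ kills $L_2=\theta_\ell(L_1')$.

Conversely let $m=(m_1,m_2)$ be as in the definition. The $R/\fn$-module
$W=\Hom_k(R/\fn,k)$ is a cogenerator, and the object $(\bar H\ot W,0)$ is
small. Morphisms from $L'$ to it correspond to linear maps $L_1'\to W$.
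Hence $m_1=0$, and so $m_2\theta_\ell=\theta_\ell m_1=0$. Testing $m$ on
objects $(0,P)$ shows that $m_2$ is a monomorphism of $\bar H$-comodules.
Therefore all $\theta_\ell$ vanish on $L$. Then $(L_1,0)$ is a direct
summand of $L$ killed by $m$, and $L_1=0$.

Finally, $L_2=0$ if and only if $L$ receives no nonzero morphism from a
hidden object.
\end{proof}

\begin{prop}\label{left}
The categories $\lc C$ and $\lc D$ are not equivalent.
\end{prop}

\begin{proof}
Let $N$ be the $R$-module with generators $n_s$, for rational $0\le s<1$,
and relations $n_s=x_{st}n_t$ for $s<t<1$. It is a left $H$-comodule
through $n_s\mapsto d_{st}\ot n_t$. It is killed by $\fn$, since
$x_{u1}n_s=x_{u1}x_{st}n_t=0$ for $t>\max(s,u)$. The map $j:N\to H$,
$n_s\mapsto d_{s1}$, is colinear.

Consider the objects $N^1=(N,0)$ and $N^2=(0,N)$ of $\mathcal K$ and the
morphisms
\[
j^i:N^i\to C,\qquad n\mapsto j(n)\gamma_i\qquad(i=1,2)
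\]
of $\lc C$. They are nonzero, since $\eps j^i(n_s)=x_{s1}$. By lemma
\ref{ideals}(2),
\[
j(n)\gamma_1-j(n)\gamma_2=j(n)v'-j(n)v=0\quad\text{in }C .
\]
So $j^1$ and $j^2$ have the same cokernel.

Suppose that $\Psi:\lc C\to\lc D$ is an equivalence. Then $\Psi(j^1)$ and
$\Psi(j^2)$ are nonzero and have the same cokernel, so they have the same
nonzero image in $\Psi(C)$. Being $R$-linear, $\Psi$ restricts to an
autoequivalence of $\mathcal K$. The form $e=\eps_H\ot\gamma_1^*$ is well
defined on $D$, and it acts naturally on left $D$-comodules. By lemma
\ref{rigid} it acts as the identity on $\Psi(N^1)$ and as zero on
$\Psi(N^2)$. So the common image is zero, a contradiction.
\end{proof}

This completes the proof of theorem \ref{counter}.

\end{document}
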